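\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\tilde T}
\newcommand{\bT}{\bar T}
\newcommand{\tR}{\tilde R}
\newcommand{\Wt}{\widetilde W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\title{The Bernstein basis of an affine Hecke algebra\\ in terms of the Iwahori-Matsumoto basis: arbitrary coweights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

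\begin{abstract}
Haines and Pettet expressed the Bernstein element $\Theta^-_\lambda$ of an affine Hecke algebra as a truncated sum of $R$-polynomials, for $\lambda$ minuscule and for the coweights $me_k$ of ${\rm GL}_n$. We treat every coweight of every root system, with arbitrary parameters. We give a closed formula, free of cancellation, for all the coefficients of the Bernstein basis in the Iwahori-Matsumoto basis. It is a sum over the finite Weyl group, and it determines the support of $\Theta^-_\lambda$. We then decide exactly which coefficients of $\Theta^-_\lambda$ agree with the corresponding $R$-polynomials, and we classify the coweights for which the formula of Haines and Pettet holds.

AMS Subject classification: 20C08, 20F55.
\end{abstract}

\section{Introduction}

An affine Hecke algebra $\cH$ has the Iwahori-Matsumoto basis $\T_x$, indexed by the extended affine Weyl group $\Wt=X_*\rtimes W_0$, and the Bernstein basis $\Theta^-_\lambda\T_z$ ($\lambda\in X_*$, $z\in W_0$). The first describes $\cH$ as a convolution algebra, and the second describes its center and its representations. We consider the problem of expanding the second basis in the first. We write $h(x)$ for the coefficient of $\T_x$ in $h\in\cH$.

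Continuing work of Haines \cite{H}, Haines and Pettet \cite[Theorems 1.1, 1.2]{HP} proved that
\begin{equation}\label{HP}
\Theta^-_\lambda=\sum_{\lambda(x)\preceq\lambda}\tR_{x,t_\lambda}\,\T_x
\end{equation}
when $\lambda$ is minuscule (only $\lambda(x)=\lambda$ then occurs), and when $\lambda=me_k$ for ${\rm GL}_n$. Here $\lambda(x)$ is defined by $x\in t_{\lambda(x)}W_0$, and $\tR_{x,y}$ is the normalized Kazhdan-Lusztig $R$-polynomial. Their proofs use minimal expressions for $\Theta^-_\lambda$. G\"ortz \cite{G} later obtained minimal expressions for every $\lambda$ from the alcove walks of Ram \cite{R}. These, like the expansions of Wakimoto functions in \cite{GH}, compute $\Theta^-_\lambda(x)$ from the subexpressions of a word whose length grows with $\lambda$. A closed formula valid for all $\lambda$ was found by Opdam \cite[Theorem 1.14]{O} for the single coefficient $x=e$. For the related problem of the structure constants of $\cH$, Schremmer \cite{S} has formulae in terms of $W_0$ under regularity hypotheses.

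In section 3 we give a closed formula for every $\lambda$ and every $x$. To state it for equal parameters, put $Q=q^{-1/2}-q^{1/2}$, and for a positive root $\beta$ put $g_\beta=Q/(1-e^{\beta^\vee})$ and $g^+_\beta=g_\beta-Q$, regarded as power series in $e^{\beta^\vee}$. For a reduced expression $w=s_1\cdots s_l$ in $W_0$, with $s_j=s_{\alpha_j}$, let $\beta_j=s_1\cdots s_{j-1}\alpha_j$. Define
\begin{equation}\label{YZ}
Y_w=(\T_{s_1}+g_{\beta_1})\cdots(\T_{s_l}+g_{\beta_l})=\sum_v r_{v,w}\T_v=\sum_u r'_{u,w}\T^{-1}_{u^{-1}},\qquad
Z_w=\prod_{j=1}^l\frac1{1-g_{\beta_j}g^+_{\beta_j}},
\end{equation}
where the $g_\beta$ are treated as scalars. The $Y_w$ form the Yang-Baxter basis of the finite Hecke algebra \cite{LLT,NN}. Up to normalization, the $r_{v,w}$ are the deformed $R$-polynomials of Bump and Nakasuji \cite{BN}.

\begin{theorem}\label{A}
Write $x\in\Wt$ as $ut_\kappa v^{-1}$, where $\kappa$ is antidominant, $u,v\in W_0$, and $u$ is the shortest element with $u\kappa=\lambda(x)$. Then
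$$
\sum_{\lambda\in X_*}\Theta^-_\lambda(x)\,e^\lambda=\sum_{w\in W_0,\ w\ge u,\ w\ge v}e^{w\kappa}\,r'_{u,w}\,r_{v,w}\,Z_w .
$$
All the series on the right have coefficients in $\Z_+[Q]$.
\end{theorem}

Theorem \ref{closed} extends this to the whole basis $\Theta^-_\lambda\T_z$. Since nothing cancels, one can read off the support of $\Theta^-_\lambda$ (Corollary \ref{support}). The proof starts from Opdam's observation that the generating series is a multiple of a matrix coefficient of the principal series. What we add is its evaluation on the basis $\T_x$ in positive form.

In the fourth section we compare $\Theta^-_\lambda(x)$ with $\tR_{x,t_\lambda}$. Let $s_{\alpha,k}$ be the reflection in the hyperplane $\langle\alpha,\cdot\rangle=k$.

\begin{theorem}\label{B}
For all $\lambda$ and $x$, the difference $\tR_{x,t_\lambda}-\Theta^-_\lambda(x)$ lies in $\Z_+[Q]$. It is nonzero if and only if $x\le s_{\alpha,k}t_\lambda$ for some positive root $\alpha$ and some integer $k$ with $\langle\alpha,\lambda\rangle<k\le0$.
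\end{theorem}

The last section finds the exact range of validity of (\ref{HP}). The support of a positive root is the set of simple roots occurring in it. Let $J(\lambda)$ be the union of the supports of the positive roots $\alpha$ with $\langle\alpha,\lambda\rangle>0$, viewed as a subset of the Dynkin diagram.

\begin{theorem}\label{C}
For any root system and any $\lambda\in X_*$, the following are equivalent.
\begin{enumerate}
\item[(i)] Formula (\ref{HP}) holds.
\item[(ii)] Every nonzero coefficient $\Theta^-_\lambda(x)$ equals $\tR_{x,t_\lambda}$.
\item[(iii)] For each connected component $L$ of $J(\lambda)$, either $\langle\alpha,\lambda\rangle\ge0$ for all positive roots $\alpha$ supported in $L$, or $\langle\alpha,\lambda\rangle\le1$ for all such roots.
\end{enumerate}
\end{theorem}

The coweights $me_k$ satisfy the first alternative in (iii), and minuscule coweights satisfy the second. For ${\rm GL}_n$, condition (iii) says that $\lambda$ is an increasing sequence of blocks, each of them dominant or minuscule (Corollary \ref{GLn}). An example is $(1,0,1,0,\,5,3,2,\,6,5)$.

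All three theorems are proved for arbitrary parameters. They also describe the ``dominant'' elements $\Theta_\lambda$, because $\Theta_\lambda(x)=\Theta^-_{-\lambda}(x^{-1})$.

\section{Preliminaries}

\subsection{Affine Weyl group}

Fix a reduced based root datum $(X^*,X_*,R,R^\vee,\Pi)$, with positive roots $R^+$, Weyl group $W_0$ and longest element $w_0$. We write $\lambda\preceq\mu$ if $\mu-\lambda\in\Z_+\Pi^\vee$. The group $\Wt$ acts on $X_*\otimes\mathbb R$, with $t_\lambda$ acting as translation by $\lambda$, so that $\lambda(x)=x(0)$. The base alcove $\ba$ is given by $0<\alpha<1$ for all $\alpha\in R^+$. It determines the simple reflections $S_a$, the length $l$, the group $\Omega$ of elements of length zero, and the Bruhat order $\le$. These are the conventions of \cite{HP}. We use the lifting property in the following form: if $x\le y$ and $s\in S_a$, then $\min(x,sx)\le\min(y,sy)$ and $\max(x,sx)\le\max(y,sy)$.

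The reflections of $\Wt$ are the maps $s_{\alpha,k}:p\mapsto p-(\langle\alpha,p\rangle-k)\alpha^\vee$, for $\alpha\in R^+$ and $k\in\Z$. We call $s_{\alpha,k}$ {\em high} if $k\ge1$ and {\em low} if $k\le0$. Its {\em affine root} is $k-\alpha$ in the first case and $\alpha-k$ in the second; this function is positive on $\ba$.

A reflection $r$ is an {\em inversion} of $y$ if $ry<y$, that is, if its hyperplane separates $\ba$ from $y\ba$. If $y=s_1\cdots s_m\tau$ is reduced ($\tau\in\Omega$), its inversions are the $r_j=s_1\cdots s_j\cdots s_1$. The inversions of $t_\lambda$ are the $s_{\alpha,k}$ with $1\le k\le\langle\alpha,\lambda\rangle$ or $\langle\alpha,\lambda\rangle<k\le0$. If $r=s_{\alpha,k}$ is an inversion of $y$, then $k$ lies weakly between $0$ and $\langle\alpha,\lambda(y)\rangle$. Hence $\lambda(ry)$ lies on the segment from $\lambda(y)$ to $s_\alpha\lambda(y)$, and
\begin{equation}\label{mono}
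\lambda(ry)\preceq\lambda(y)\ \text{ if $r$ is high},\qquad \lambda(ry)\succeq\lambda(y)\ \text{ if $r$ is low}.
\end{equation}

The affine roots of two distinct reflections span a plane. The reflections whose affine roots lie in this plane are the reflections of a dihedral group $D$, finite or infinite. We order them by the angle of their affine roots. Let $l_D(y)$ be the number of inversions of $y$ in $D$. The coset $Dy$ is in bijection with the chambers of $D$, and a reflection $r\in D$ satisfies $ry<y$ if and only if $l_D(ry)<l_D(y)$. The elementary theory of dihedral groups therefore gives the following.
\begin{enumerate}
\item[(D1)] The inversions of $y$ in $D$ form a segment $b_1,\dots,b_k$ starting at one of the two ends of the order. We have $l_D(b_py)=|k-2p+1|$, and the inversions of $b_ky$ in $D$ are $b_1,\dots,b_{k-1}$.
\item[(D2)] If $y'\in Dy$ and $l_D(y')<l_D(y)$, then $y'<y$.
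\end{enumerate}

\subsection{Hecke algebra}

\subsubsection{Presentations}

Take an indeterminate $Q_r$ for each $\Wt$-conjugacy class of reflections $r$, and let $\bk$ be the polynomial ring over $\Z$ that they generate. The $\bk$-algebra $\cH$ has a basis $\T_x$ ($x\in\Wt$), with $\T_x\T_y=\T_{xy}$ when the lengths add, and $\T_s^{-1}=\T_s+Q_s$ for $s\in S_a$. Let $\cH_0$ be the span of the $\T_w$, $w\in W_0$.

A polynomial in the $Q_r$ is {\em positive} if its coefficients are $\ge0$. An element of $\cH$, or a series over $\bk$, is positive if all its coefficients are. The usual Hecke algebras arise by setting $Q_s=q^{-n_s/2}-q^{n_s/2}$ with integers $n_s>0$. A nonzero positive polynomial remains nonzero under such a specialization. Our statements about supports and about equality of coefficients therefore hold in these algebras as well.

There is a ring involution $h\mapsto\overline h$ with $Q_r\mapsto-Q_r$ and $\T_y\mapsto\bT_y:=\T^{-1}_{y^{-1}}$, and a $\bk$-linear anti-involution $h\mapsto h^*$ with $\T_y^*=\T_{y^{-1}}$. Writing $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or fails, we have
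\begin{equation}\label{mult}
\T_y\T_s^{-1}=\T_{ys}+[ys>y]\,Q_s\T_y,\qquad \bT_y\T_s^{-1}=\bT_{ys}+[ys<y]\,Q_s\bT_y .
\end{equation}
The form $\tr(h)=h(e)$ is a trace, and $h(x)=\tr(h\T_{x^{-1}})$.

For $\lambda=\lambda_1-\lambda_2$ with $\lambda_1,\lambda_2$ antidominant, put $\Theta^-_\lambda=\T_{t_{\lambda_1}}\T^{-1}_{t_{\lambda_2}}$. Then $\Theta^-_\lambda\Theta^-_\mu=\Theta^-_{\lambda+\mu}$. Moreover $\Theta^-_\lambda=\T_{t_\lambda}$ for $\lambda$ antidominant, and $\Theta^-_\lambda=\bT_{t_\lambda}$ for $\lambda$ dominant. We embed the group algebra $\cA=\bk[X_*]$ in $\cH$ by
$$e^\mu\longmapsto\Theta^-_{-\mu}$$
(note the sign). The subalgebra $\cA^{W_0}$ is central. Let $F$ be the fraction field of $\cA$.

For $\beta\in R^+$ let $Q_{\beta,n}=Q_{-\beta,n}$ be the parameter of $s_{\beta,n}$. It depends only on the $W_0$-orbit of $\beta$ and the parity of $n$. For $\beta\in R$ put
$$
g_\beta=\frac{Q_{\beta,0}+Q_{\beta,1}e^{\beta^\vee}}{1-e^{2\beta^\vee}}\in F,\qquad g^+_\beta=g_\beta-Q_{\beta,0}=-g_{-\beta}.
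$$
For $\beta>0$ we identify $g_\beta$ with the series $\sum_{n\ge0}Q_{\beta,n}e^{n\beta^\vee}$. The Bernstein relation (\cite[Proposition 3.6]{L}; see \cite[\S3.4]{G} for this description of the parameters) becomes, after applying the bar involution,
\begin{equation}\label{bern}
\T_sf-s(f)\T_s=g_{-\alpha}\,(s(f)-f)\qquad(f\in\cA,\ s=s_\alpha,\ \alpha\in\Pi).
\end{equation}
It holds over $\bk$ because it holds in all the specializations above.

\subsubsection{$R$-polynomials and a support property}

The $R$-polynomials are defined by $\tR_{x,y}=\bT_y(x)$. By (\ref{mult}), both $\bT_y$ and $\Theta^-_\lambda$ are positive, so their supports can be computed with equal parameters. In particular $\tR_{x,y}\ne0$ if and only if $x\le y$, and \cite[Lemma 2.1]{HP} gives the following.

\begin{lemma}\label{dom}
If $\Theta^-_\lambda(x)\ne0$, then $\lambda(x)\preceq\lambda$.
\end{lemma}

\subsubsection{Intertwining elements}

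Let $\cH_F$ be obtained from $\cH$ by inverting the nonzero elements of $\cA^{W_0}$. It contains $F$. For $s=s_\alpha$ with $\alpha\in\Pi$, put $I_s=\T_s+g_{-\alpha}$. By (\ref{bern}), $I_sf=s(f)I_s$ for $f\in F$. The $I_s$ satisfy the braid relations (\cite[\S5]{L}, \cite[Theorem 2.8]{O}, up to normalization), so they define elements
$$I_w\in\T_w+\sum_{y<w}F\,\T_y\qquad(w\in W_0).$$
Every $h\in\cH_F$ can thus be written uniquely as
$$h=\sum_wh_wI_w=\sum_wI_wh^w\qquad(h_w,h^w\in F).$$
We have $I_s^2=I_s\T_s+g_\alpha I_s=1+g_\alpha g_{-\alpha}$, because $g_\alpha+g_{-\alpha}=Q_s$. Consequently
\begin{equation}\label{square}
I_yI_{y^{-1}}=\prod_{\beta>0,\ y^{-1}\beta<0}(1-g_\beta g^+_\beta)\qquad(y\in W_0).
\end{equation}

\section{The general case}

Define $Y_w$, $r_{v,w}$, $r'_{u,w}$ and $Z_w$ by (\ref{YZ}), using the $g_\beta$ of section 2. Here $Y_w$ belongs to the algebra $F\otimes_\bk\cH_0$, in which $F$ is central. We let $W_0$ act on this algebra through $F$. Then
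\begin{equation}\label{Yrec}
Y_{sw}=(\T_s+g_\alpha)\,s(Y_w)\qquad(s=s_\alpha,\ sw>w).
\end{equation}
Independence of the reduced expression is well known, and also follows from Lemma \ref{coef} below. For $z\in W_0$, let $r^z_{v,w}$ be the coefficient of $\T_v$ in $\T_{z^{-1}}Y_w$, so that $r^e_{v,w}=r_{v,w}$.

\begin{theorem}\label{closed}
Let $x=ut_\kappa v^{-1}$ be as in Theorem \ref{A}, and let $z\in W_0$. Then
$$
\sum_{\lambda\in X_*}(\Theta^-_\lambda\T_z)(x)\,e^\lambda=\sum_{w\in W_0}e^{w\kappa}\,r'_{u,w}\,r^z_{v,w}\,Z_w .
$$
The series $r'_{u,w}$, $r^z_{v,w}$ and $Z_w$ are positive.
\end{theorem}

Since $r_{v,w}=0$ unless $v\le w$, and $r'_{u,w}=0$ unless $u\le w$, the case $z=e$ is Theorem \ref{A}.

The proof uses three lemmas. Let $\mathcal S$ be the ring of series $\sum a_\lambda e^\lambda$ ($a_\lambda\in\bk$) whose exponents lie in a finite union of translates of $\Z_+\Pi^\vee$. It is a domain: grade it by a linear form which is positive on $\Pi^\vee$, and consider terms of lowest degree. By Lemma \ref{dom},
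$$E(h)=\sum_\lambda\tr(\Theta^-_\lambda h)\,e^\lambda$$
defines a map $E:\cH\to\mathcal S$. The idea of the first lemma is Opdam's \cite[\S3]{O}.

\begin{lemma}\label{E}
For $h\in\cH$ we have $E(h)=E(1)\,h_e$ in the fraction field of $\mathcal S$.
\end{lemma}

\begin{proof}
Since $\tr$ is a trace and $e^\mu=\Theta^-_{-\mu}$, we have $E(fh)=E(hf)=fE(h)$ for $f\in\cA$. So $E$ extends to $\cH_F$, and the same identities hold for $f\in F$. If $w\ne e$, choose $f$ with $w(f)\ne f$. Then $fE(I_w)=E(I_wf)=E(w(f)I_w)=w(f)E(I_w)$, and so $E(I_w)=0$.
\end{proof}

\begin{lemma}\label{normal}
For $x=ut_\kappa v^{-1}$ as in Theorem \ref{A}, we have
$\T_{x^{-1}}=\T_v\T_{w_0}^{-1}\;e^{w_0\kappa}\;\T_{w_0}\T_u^{-1}$.
\end{lemma}

\begin{proof}
For $\nu\in X_*$ and $w\in W_0$, the length of $t_\nu w$ is the sum over $\alpha>0$ of $|\langle\alpha,\nu\rangle-[w^{-1}\alpha<0]|$. Take $\nu=u\kappa$. By minimality of $u$, a positive root $\alpha$ has $u^{-1}\alpha<0$ exactly when $\langle\alpha,\nu\rangle>0$. Hence $t_\nu u=ut_\kappa$ is the shortest element of $t_\nu W_0$, and its length is $l(t_\kappa)-l(u)$. It follows that $\T_x=\T^{-1}_{u^{-1}}\T_{t_\kappa}\T_{v^{-1}}$. Applying $*$ gives $\T_{x^{-1}}=\T_v\T_{t_{-\kappa}}\T_u^{-1}$.

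Lengths add on both sides of $w_0t_{-\kappa}=t_{-w_0\kappa}w_0$, and $-w_0\kappa$ is antidominant. Therefore $\T_{t_{-\kappa}}=\T_{w_0}^{-1}\Theta^-_{-w_0\kappa}\T_{w_0}$.
\end{proof}

Let $\tr'$ be the linear form on $\cH_0$ given by $\tr'(h)=\overline{\tr(\overline h)}$. Then $\tr'(\T_u^{-1}\bT_y)=\delta_{u,y}$. We extend $\tr$ and $\tr'$ to $F\otimes_\bk\cH_0$ by $F$-linearity.

\begin{lemma}\label{coef}
For $h\in\cH_0$ and $w\in W_0$, we have
$$
(h\T_{w_0}^{-1})_{ww_0}=\tr(h^*Y_w),\qquad(\T_{w_0}h)^{w_0w^{-1}}=\tr'(hY_w).
$$
\end{lemma}

\begin{proof}
We use induction on $l(w)$. Let $w=e$. For $y\in W_0$, triangularity shows that the left and right coefficients of $I_{w_0}$ in $\T_y$, and in $\bT_y$, are $\delta_{y,w_0}$. Since $\T_v\T_{w_0}^{-1}=\bT_{vw_0}$ and $\T_{w_0}\T_u^{-1}=\T_{w_0u^{-1}}$, the first identity holds for $h=\T_v$ and the second for $h=\T_u^{-1}$. Each of these families is a basis of $\cH_0$.

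Now let $s=s_\alpha$ with $sw>w$, and put $a=h\T_{w_0}^{-1}$. As $sww_0<ww_0$, we have $(I_sa)_{ww_0}=s(a_{sww_0})$. On the other hand, by induction,
$$
(I_sa)_{ww_0}=(\T_sa)_{ww_0}+g_{-\alpha}a_{ww_0}=\tr\bigl(h^*(\T_s+g_{-\alpha})Y_w\bigr).
$$
Applying $s$ and using (\ref{Yrec}), we get $a_{sww_0}=\tr(h^*Y_{sw})$.

Similarly put $b=\T_{w_0}h$. As $w_0w^{-1}s<w_0w^{-1}$,
$$
s(b^{w_0w^{-1}s})=(bI_s)^{w_0w^{-1}}=(b\T_s)^{w_0w^{-1}}+b^{w_0w^{-1}}g_{-\alpha}=\tr'\bigl(h(\T_s+g_{-\alpha})Y_w\bigr),
$$
and we apply $s$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The left hand side is $E(\T_z\T_{x^{-1}})$. By Lemma \ref{normal}, $\T_z\T_{x^{-1}}=a\,e^{w_0\kappa}\,b$, where $a=\T_z\T_v\T_{w_0}^{-1}$ and $b=\T_{w_0}\T_u^{-1}$. Expand $a$ using left coefficients and $b$ using right coefficients. A product $I_yI_{y'}$ lies in $FI_{yy'}$, so
$$
(a\,e^{w_0\kappa}\,b)_e=\sum_wa_{ww_0}\;e^{w\kappa}\;I_{ww_0}I_{w_0w^{-1}}\;b^{w_0w^{-1}} .
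$$
Lemma \ref{coef} gives $a_{ww_0}=r^z_{v,w}$ and $b^{w_0w^{-1}}=r'_{u,w}$. Formula (\ref{square}) gives $I_{ww_0}I_{w_0w^{-1}}=Z_w/Z_{w_0}$. By Lemma \ref{E}, the theorem therefore holds up to the factor $C=E(1)/Z_{w_0}$. This factor is independent of $x$ and $z$, and its exponents lie in $\Z_+\Pi^\vee$.

To compute $C$, fix $\eta\in\Z_+\Pi^\vee$. Choose $\kappa$ so far inside the antidominant chamber that $\kappa+\eta$ is antidominant and $w\kappa-\kappa\not\preceq\eta$ for all $w\ne e$. Take $x=t_\kappa$ and $z=e$, and compare the coefficients of $e^{\kappa+\eta}$. On the left we find $\T_{t_{\kappa+\eta}}(t_\kappa)=\delta_{\eta,0}$. On the right only $w=e$ contributes, and we find the coefficient of $e^\eta$ in $C$. Thus $C=1$.

Finally, $\T_{s_j}+g_{\beta_j}=\T_{s_j}^{-1}+g^+_{\beta_j}$, so the positivity of $r^z_{v,w}$ and $r'_{u,w}$ follows from (\ref{mult}). That of $Z_w$ is clear.
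\end{proof}

Fix a reduced expression $s_1\cdots s_l$ for each $w\in W_0$, and let $M_w=\sum_j\Z_+\beta_j^\vee$. A {\em subexpression} of $w$ is a sequence $\sigma=(e=\sigma_0,\sigma_1,\dots,\sigma_l)$ with $\sigma_j\in\{\sigma_{j-1},\sigma_{j-1}s_j\}$. Let $\wt(\sigma)$ be the sum of the $\beta_j^\vee$ over those $j$ for which $\sigma_j=\sigma_{j-1}<\sigma_{j-1}s_j$.

\begin{corollary}\label{support}
Let $x=ut_\kappa v^{-1}$ be as in Theorem \ref{A}. Then $x\in\supp(\Theta^-_\lambda)$ if and only if there are an element $w\ge v$ of $W_0$ and a subexpression $\sigma$ of $w$ ending at $u$ such that
$$\lambda\in w\kappa+\wt(\sigma)+M_w .$$
\end{corollary}

\begin{proof}
The set of exponents of $Z_w$ is exactly $M_w$. If $v\le w$, then $r_{v,w}$ has exponents in $M_w$ and has constant term $\tR_{v,w}\ne0$. By (\ref{mult}), $r'_{u,w}$ is a sum over the subexpressions $\sigma$ ending at $u$. The term attached to $\sigma$ has one factor for each $j$ with $\sigma_j=\sigma_{j-1}$, namely $g^+_{\beta_j}$ if $\sigma_js_j>\sigma_j$ and $g_{\beta_j}$ otherwise. Its exponents lie in $\wt(\sigma)+M_w$ and include $\wt(\sigma)$. Now apply Theorem \ref{A} and positivity.
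\end{proof}

The Bernstein function attached to a dominant coweight $\mu$ is $z_\mu=\sum_{\lambda\in W_0\mu}\Theta^-_\lambda$. So $z_\mu(x)$ is the sum of the coefficients of the $e^\lambda$, $\lambda\in W_0\mu$, in the series of Theorem \ref{A}. For $x=e$, the equality $E(1)=Z_{w_0}$ is Opdam's formula.

\medskip
\noindent{\em Example.}
Take ${\rm GL}_3$ with equal parameters, $\kappa=(1,1,1)$ and $\lambda=(1,2,0)$. Then $t_\lambda=t_\kappa s_1s_0s_1s_2$. For $x\in t_\kappa W_0$ only $w=s_2$ contributes to $\Theta^-_\lambda(x)$, and we obtain
$$\Theta^-_\lambda(t_\kappa)=Q^2,\qquad\Theta^-_\lambda(t_\kappa s_2)=Q,\qquad\Theta^-_\lambda(t_\kappa s_1)=0 .$$
But $\tR_{t_\kappa,t_\lambda}=Q^4+Q^2$, and $t_\kappa s_1\le t_\lambda$. Thus (\ref{HP}) fails here, and the support is smaller than $\{x\le t_\lambda:\lambda(x)\preceq\lambda\}$.

\section{Comparison with $R$-polynomials}

For arbitrary parameters, Theorem \ref{B} reads as follows.

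\begin{theorem}\label{compare}
The element $\bT_{t_\lambda}-\Theta^-_\lambda$ is positive. Its support is the set of $x$ such that $x\le rt_\lambda$ for some low inversion $r$ of $t_\lambda$.
\end{theorem}

The method of this section is an adaptation of Dyer's theory of reflection orders \cite{D}; we give direct proofs of what is needed. For $d,y\in\Wt$ put
$$\Psi^d_y=\T_d\,\bT_{d^{-1}y}.$$
This element is positive by (\ref{mult}), and it is unchanged if $d$ is multiplied on the right by an element of $\Omega$. Fix a reduced expression $d=s_1\cdots s_m\tau$. Put $d_j=s_1\cdots s_j$ and $r_j=d_js_jd_j^{-1}$.

\begin{lemma}\label{wall}
For every $y\in\Wt$ we have
\begin{align}
\bT_y&=\Psi^d_y+\sum_{j\,:\,r_jy<y}Q_{r_j}\Psi^{d_j}_{r_jy},\label{tele}\\
\overline{\Psi^d_y}&=\sum Q_{r_{j_1}}\cdots Q_{r_{j_n}}\,\T_{r_{j_n}\cdots r_{j_1}y}.\label{paths}
\end{align}
The second sum is over the sequences $j_1>\dots>j_n$ $(n\ge0)$ such that $y>r_{j_1}y>\dots>r_{j_n}\cdots r_{j_1}y$.
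\end{lemma}

\begin{proof}
Put $y'=d_{j-1}^{-1}y$. The alcoves $\ba$ and $d_{j-1}\ba$ are on the same side of the hyperplane of $r_j$. Hence $s_jy'<y'$ if and only if $r_jy<y$.

If $r_jy>y$, then $\T_{s_j}\bT_{s_jy'}=\bT_{y'}$, so $\Psi^{d_{j-1}}_y=\Psi^{d_j}_y$. If $r_jy<y$, then $\bT_{y'}=(\T_{s_j}+Q_{s_j})\bT_{s_jy'}$, so
$$
\Psi^{d_{j-1}}_y=\Psi^{d_j}_y+Q_{r_j}\Psi^{d_{j-1}}_{r_jy},
$$
and $\Psi^{d_{j-1}}_{r_jy}=\Psi^{d_j}_{r_jy}$ by the first case. Summing over $j$ gives (\ref{tele}), as $\Psi^e_y=\bT_y$. Applying the bar involution instead gives
$$\overline{\Psi^{d_j}_y}=\overline{\Psi^{d_{j-1}}_y}+[r_jy<y]\,Q_{r_j}\overline{\Psi^{d_{j-1}}_{r_jy}},$$
and (\ref{paths}) follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Choose $\mu$ dominant with $\lambda+\mu$ dominant, and take $d=t_{-\mu}$ and $y=t_\lambda$. Then $\Psi^d_y=\Theta^-_\lambda$. The $r_j$ are all low, and they include every low inversion of $y$. So (\ref{tele}) shows that $\bT_y-\Theta^-_\lambda$ is positive. Identity (\ref{tele}) also shows that any $\Psi^{d'}_{y'}$ is supported on $\{x:x\le y'\}$. This proves one inclusion of supports.

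For the other, suppose that $x\le r_jy<y$, with $j$ as small as possible, and put $z=r_jy$. It suffices to show that $\Psi^{d_j}_z(x)\ne0$. Suppose not. Since $\bT_z(x)\ne0$, formula (\ref{tele}) for $d_j$ and $z$ gives an index $i\le j$ with $x\le r_iz<z$. We have $i\ne j$ because $r_jz>z$.

Let $D$ be the dihedral group attached to $r_i$ and $r_j$ in section 2.1. Apply (D1) to $d_{j-1}$ and $d_j$. We can then list the reflections of $D$ from one end as $c_1,c_2,\dots$, so that $c_n=r_j$ with $n\ge2$, and $c_1,\dots,c_{n-1}$ are those of $r_1,\dots,r_{j-1}$ which lie in $D$. We have $l_D(r_iz)\le l_D(y)-2$. By (D2), $x\le cy<y$ for every reflection $c\in D$ with $l_D(cy)=l_D(y)-1$. By the choice of $j$, none of $c_1,\dots,c_{n-1}$ has this property.

In particular $c_1$ is not an inversion of $y$. By (D1), the inversions of $y$ in $D$ then form a terminal segment $c_p,c_{p+1},\dots$ with $p\le n$, and $l_D(c_py)=l_D(y)-1$. This forces $p=n$. The inversions of $z=c_ny$ in $D$ are therefore $c_{n+1},c_{n+2},\dots$. They do not include $r_i$, which is a contradiction.
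\end{proof}

We record three consequences of (\ref{paths}) for use in the next section.

\begin{corollary}\label{elements}
\begin{enumerate}
\item[(a)] If $r$ is a high inversion of $t_\lambda$, then $rt_\lambda\in\supp(\Theta^-_\lambda)$.
\item[(b)] Let $\delta_1,\delta_2$ be orthogonal positive roots with $\langle\delta_1,\lambda\rangle=\langle\delta_2,\lambda\rangle=m\ge2$. Put $\nu=\lambda-(m-1)(\delta_1^\vee+\delta_2^\vee)$. Then $t_\nu\in\supp(\Theta^-_\lambda)$.
\item[(c)] If $x\le y$ and every inversion of $y$ is low, then $\lambda(x)\succeq\lambda(y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\mu$ dominant with $\lambda-\mu$ antidominant, and take $d=t_\mu$. Then $\overline{\Psi^d_{t_\lambda}}=\Theta^-_\lambda$, and the $r_j$ include every high inversion of $t_\lambda$. This gives (a).

In the list $r_1,r_2,\dots$, the reflection $s_{\delta_i,1}$ precedes $s_{\delta_i,m}$. Also
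$$t_\lambda>s_{\delta_i,m}t_\lambda>s_{\delta_i,1}s_{\delta_i,m}t_\lambda=t_{\lambda-(m-1)\delta_i^\vee}.$$
The two reflections attached to $\delta_1$ preserve the function $\delta_2$ and commute with those attached to $\delta_2$, and conversely. So we may apply all four reflections in order of decreasing index. The result is a descending chain from $t_\lambda$ to $t_\nu$, and (b) follows.

For (c), take $d=y$. Then $\overline{\Psi^d_y}=\bT_y$, so there is a descending chain from $y$ to $x$ which uses only inversions of $y$. Apply (\ref{mono}).
\end{proof}

\section{The range of the truncated formula}

In this section we prove Theorem \ref{C}. Fix $\lambda$, and write $c(\alpha)=\langle\alpha,\lambda\rangle$. Let $P$, $O$ and $N$ be the sets of positive roots on which $c$ is positive, zero and negative, respectively. Put
$$
B=\{\beta\in R^+:c(\beta)\ge2\},\qquad K=\Pi\cap N,\qquad U=\{\rho\in R^+:\text{the support of $\rho$ meets $K$}\}.
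$$
For $L\subset\Pi$, let $R_L$ and $W_L$ be the corresponding root system and Weyl group. By Theorem \ref{compare}, condition (ii) is equivalent to the following:
\begin{equation}\label{star}
\text{no element of $\supp(\Theta^-_\lambda)$ is $\le rt_\lambda$ for a low inversion $r$ of $t_\lambda$.}
\end{equation}
Four lemmas will lead from (\ref{star}) to (iii), and a fifth is needed for the converse.

\begin{lemma}\label{string}
Assume (\ref{star}). If $\gamma\in N$, $\beta\in B$, and $\gamma+t\beta$ is a root for an integer $t\ge1$, then $c(\gamma+t\beta)\le0$. In particular, if $\delta\in P$ and $\gamma\in N$, then $\delta-\gamma$ is not a positive root.
\end{lemma}

\begin{proof}
Suppose that $\delta=\gamma+t\beta$ has $c(\delta)>0$. Since $c(\delta)-c(\gamma)=tc(\beta)\ge t+1$, there is an integer $n$ with $0\le n<-c(\gamma)$ and $1\le t-n\le c(\delta)$. The functions
$$a_1=\gamma+n,\qquad a_2=1-\beta,\qquad a_3=t-n-\delta$$
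are then affine roots of inversions of $t_\lambda$, and $ta_2=a_1+a_3$. So the three inversions lie in a dihedral group $D$, with $a_2$ strictly between $a_1$ and $a_3$.

Consider the segment of inversions of $t_\lambda$ in $D$. Let $r$ be its endpoint on the side of $a_1$, and let $a$ be the affine root of $r$. Then $a_1=pa+p'a_2$ with $p>0$ and $p'\ge0$. The linear part of $pa$ is $\gamma+p'\beta$, so $r$ is low. By (D1), $l_D(s_{\beta,1}t_\lambda)\le l_D(t_\lambda)-3$ and $l_D(rt_\lambda)=l_D(t_\lambda)-1$. Hence $s_{\beta,1}t_\lambda<rt_\lambda$ by (D2). But $s_{\beta,1}t_\lambda\in\supp(\Theta^-_\lambda)$ by Corollary \ref{elements}(a), contradicting (\ref{star}).

For the last assertion, note that a positive root $\delta-\gamma$ would belong to $B$.
\end{proof}

\begin{lemma}\label{prefix}
Assume (\ref{star}). If $t_\nu\in\supp(\Theta^-_\lambda)$, then $\langle\gamma,\nu\rangle<0$ for all $\gamma\in N$.
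\end{lemma}

\begin{proof}
Let $y=s_1\cdots s_m\tau$ be any reduced expression, with inversions $r_1,\dots,r_m$. We claim that if $x\le y$ and $x\not\le r_iy$ for all $i\le j$, then $x$ has a reduced expression beginning with $s_1\cdots s_j$. We use induction on $j$. Put $s=s_1$. Since $x\not\le sy$, the lifting property gives $sx<x$ and $sx\le sy$. Suppose that $sx\le sr_iy$ for some $i$ with $2\le i\le j$. Then either $x\le r_iy$ or $x\le sr_iy<sy$, and both are excluded. So the induction hypothesis applies to $sx$ and $sy$, which proves the claim.

Let $w\in W_0$ be the shortest element such that $w^{-1}\lambda$ is dominant. Its inversions are the $s_{\gamma,0}$ with $\gamma\in N$, and these are low inversions of $t_\lambda$. So $t_\lambda$ has a reduced expression which begins with one for $w$. We have $t_\nu\le t_\lambda$ by Theorem \ref{compare}. By (\ref{star}) and the claim, $t_\nu$ also has a reduced expression which begins with one for $w$. Thus $s_{\gamma,0}$ is an inversion of $t_\nu$ for every $\gamma\in N$.
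\end{proof}

For the next two lemmas we use the complex semisimple Lie algebra with root system $R$. Let $\xi_\alpha$ be root vectors. For $S\subset R^+$ let $\fn_S$ be the span of the $\xi_\alpha$ with $\alpha\in S$, and put $\fn=\fn_{R^+}$. The ideal of $\fn$ generated by a simple root vector $\xi_\alpha$ is spanned by the $\xi_\rho$ such that $\alpha$ lies in the support of $\rho$.

\begin{lemma}\label{nobig}
Assume (\ref{star}). Then $c(\rho)\le1$ for all $\rho\in U$.
\end{lemma}

\begin{proof}
Since $K\subset N\subset U$, the ideal of $\fn$ generated by $\fn_N$ is $\fn_U$. Now $\fn$ is the direct sum of the subalgebras $\fn_P$ and $\fn_{O\cup N}$, and the second normalizes $\fn_N$. By the Poincar\'e-Birkhoff-Witt theorem, $\xi_\rho$ is therefore proportional to a nonzero vector
$$\ad(\xi_{\delta_k})\cdots\ad(\xi_{\delta_1})\,\xi_\gamma\qquad(\gamma\in N,\ \delta_i\in P).$$
Choose such an expression with $k$ minimal. Suppose that $c(\rho)\ge2$, so that $k\ge1$.

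Exchanging two adjacent operators changes the vector by a similar expression with $k-1$ operators, which is zero by minimality. So the order of the $\delta_i$ is irrelevant, and $\gamma$ plus the sum of any subfamily of the $\delta_i$ is a root. Minimality also gives $c(\gamma+\delta_i)\ge0$, and Lemma \ref{string} gives $c(\gamma+\delta_i)\le0$. Putting $m=-c(\gamma)$, we obtain
$$c(\delta_i)=m\quad\text{for all $i$},\qquad c(\rho)=(k-1)m .$$
For $i\ne j$ we have $\gamma+\delta_i+\delta_j\in P$. So by Lemma \ref{string},
\begin{equation}\label{notroot}
\delta_i+\delta_j\ \text{ is not a root}\qquad(i\ne j).
\end{equation}

{\em Case 1: $k\ge3$.} Put $\beta=\gamma+\delta_1+\delta_2+\delta_3$. Then $c(\beta)=2m$, so $\beta\in B$. If $\langle\gamma,\beta^\vee\rangle<0$, then $\gamma+\beta\in P$. If $\langle\gamma,\beta^\vee\rangle>0$, then $\beta-\gamma$ is a positive root. Lemma \ref{string} excludes both, so $\langle\gamma,\beta^\vee\rangle=0$. As $\langle\beta,\beta^\vee\rangle=2$, it follows that $\langle\gamma+\delta_i,\beta^\vee\rangle>0$ for some $i\le3$. Then $\beta-(\gamma+\delta_i)$ is a root, contrary to (\ref{notroot}).

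{\em Case 2: $k=2$ and $m\ge2$.} Here $\delta_1,\delta_2\in B$. Let $\{i,j\}=\{1,2\}$. We have $\langle\delta_j,\delta_i^\vee\rangle\ge0$ by (\ref{notroot}). We also have $\langle\gamma,\delta_i^\vee\rangle\ge-1$, since otherwise $\gamma+2\delta_i$ would lie in $P$, contrary to Lemma \ref{string}. Thus
$$n_i:=\langle\rho,\delta_i^\vee\rangle=\langle\gamma,\delta_i^\vee\rangle+2+\langle\delta_j,\delta_i^\vee\rangle\ge1 .$$
If $n_i\ge2$, then $\rho-2\delta_i$ is a root on which $c$ equals $-m$. By Lemma \ref{string} with $t=2$, it is a negative root. Since $(\rho-2\delta_1)+(\rho-2\delta_2)=2\gamma$, this cannot happen for both values of $i$. So we may assume that $n_1=1$. This means that $\langle\gamma,\delta_1^\vee\rangle=-1$ and that $\delta_1$ is orthogonal to $\delta_2$.

Suppose that $\langle\gamma,\delta_2^\vee\rangle\ge0$. Then $n_2\ge2$, so $\rho-2\delta_2$ is negative. Since $\gamma+\delta_2$ is a root, so is $\gamma-\delta_2$, and the latter is positive by Lemma \ref{string}. But then $\rho-2\delta_2=(\gamma-\delta_2)+\delta_1$ is positive, a contradiction. Hence $\langle\gamma,\delta_2^\vee\rangle=-1$.

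The coweight $\nu$ of Corollary \ref{elements}(b) now satisfies $\langle\gamma,\nu\rangle=-m+2(m-1)\ge0$. This contradicts Lemma \ref{prefix}.

The two cases exhaust the possibilities for $(k-1)m\ge2$.
\end{proof}

\begin{lemma}\label{component}
Assume (\ref{star}). Let $L$ be a connected component of $\Pi\setminus K$ such that $R_L$ meets $B$. Then $L$ is a connected component of $J(\lambda)$.
\end{lemma}

\begin{proof}
The function $c$ is nonnegative on $L$. So the highest root $\theta$ of $R_L$ lies in $B$, and $L\subset J(\lambda)$. Every simple root outside $L$ and adjacent to $L$ lies in $K$. We must show that no such root $\alpha$ lies in $J(\lambda)$.

Put $\fu=\fn_U$. This is the nilradical of the standard parabolic subalgebra whose Levi factor $\mathfrak l$ has simple roots $\Pi\setminus K$. Let $\fs$ be the simple ideal of $\mathfrak l$ corresponding to $L$. Then $\fu=\fu^\fs\oplus[\fs,\fu]$, where $\fu^\fs$ is the centralizer of $\fs$ in $\fu$. Both summands are sums of root spaces.

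We first show that $c\le0$ on the roots of $[\fs,\fu]$. This space is a sum of nontrivial irreducible $\fs$-modules stable under the Cartan subalgebra. As $c\ge0$ on $L$, it is enough to consider the root $\rho$ of a highest weight vector in one of them. Its restriction to $\fs$ is dominant and nonzero, so $\langle\rho,\theta^\vee\rangle>0$. Hence $\rho-\theta$ is a root, and it lies in $U$. If $c(\rho)>0$, then $c(\rho)=1$ by Lemma \ref{nobig}. In that case $\rho-\theta\in N$, and $(\rho-\theta)+\theta\in P$ contradicts Lemma \ref{string}.

It follows that $c\le0$ on the roots of the subalgebra $\mathfrak m$ generated by $[\fs,\fu]$. Both $\mathfrak l$ and $\fu^\fs$ preserve $[\fs,\fu]$, so $\mathfrak m$ is an ideal of $\fn$. It contains $\xi_\alpha$, since $\xi_\alpha$ does not commute with $\fs$. Therefore $c\le0$ on all positive roots whose support contains $\alpha$. That is, $\alpha\notin J(\lambda)$.
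\end{proof}

\begin{lemma}\label{small}
Suppose that $B$ is empty. If $x\le t_\lambda$, then $\lambda(x)\succeq\lambda$. If $x\le rt_\lambda$ for a low inversion $r$ of $t_\lambda$, then moreover $\lambda(x)\ne\lambda$.
\end{lemma}

\begin{proof}
Write $x_0$ for the shortest element of $xW_0$. The map $x\mapsto x_0$ preserves the Bruhat order. Let $y=(t_\lambda)_0$. No inversion of $y$ fixes the point $\lambda$. A high inversion $s_{\alpha,k}$ of $y$ would therefore satisfy $1\le k<c(\alpha)$, which is impossible. So Corollary \ref{elements}(c) applies to $x_0\le y$, and gives the first assertion. For the second, we have $x_0\le(rt_\lambda)_0\le y$, and $(rt_\lambda)_0\ne y$ because $\lambda(rt_\lambda)\ne\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Clearly (i) implies (ii). Assume (ii). By Lemma \ref{nobig}, each root of $B$ is supported in a component of $\Pi\setminus K$. By Lemma \ref{component}, this is a component of $J(\lambda)$, and $c$ is nonnegative on it. On the positive roots supported in the remaining components of $J(\lambda)$ we have $c\le1$. This is (iii).

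Now assume (iii), and put $J=J(\lambda)$. By Lemma \ref{dom} and Theorem \ref{compare}, it suffices to show that no $x$ with $\lambda(x)\preceq\lambda$ lies below $rt_\lambda$ for a low inversion $r$. Suppose the contrary. Then there is a chain
$$t_\lambda=y_0>y_1=rt_\lambda>\dots>y_n=x$$
in which each step is left multiplication by a reflection. Put $\nu_i=\lambda(y_i)$. By section 2.1, all the $\nu_i$ lie in the convex hull $\mathcal P$ of $W_0\lambda$.

Choose a linear form $\omega$ which is $0$ on the simple coroots indexed by $J$ and $1$ on the other simple coroots. We have $c\le0$ on $R^+\setminus R_J$, and $W_J$ permutes this set of roots. So the antidominant conjugate of $\lambda$ lies in $W_J\lambda$. Therefore $\omega$ attains its minimum on $\mathcal P$ at $\lambda$. Let $\mathcal F$ be the face on which the minimum is attained. Since $\nu_n\preceq\lambda$, we have $\nu_n\in\mathcal F$.

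{\em Every $\nu_i$ lies in $\mathcal F$.} If not, there is a step $y_{i+1}=s_{\alpha,k}y_i$ with $\nu_i\notin\mathcal F$ and $\nu_{i+1}\in\mathcal F$. Then $\omega(\alpha^\vee)>0$, and $k\ge1$ by (\ref{mono}). The point $s_\alpha\nu_i=\nu_{i+1}-k\alpha^\vee$ lies in $\mathcal P$, and $\omega$ is smaller there than on $\mathcal F$. This is absurd.

{\em Every step $s_{\alpha,k}$ has $\alpha\in R_J$.} Otherwise consider the first step $y_{i+1}=s_{\alpha,k}y_i$ with $\alpha\notin R_J$. As $\nu_i$ and $\nu_{i+1}$ both lie in $\mathcal F$, we have $k=\langle\alpha,\nu_i\rangle$. As $s_\alpha\nu_i\in\mathcal P$, we have $k\le0$. But $y_i\in t_{\nu_i}W_J$, so $\alpha>k$ both on $y_i\ba$ and on $\ba$. Thus $s_{\alpha,k}$ is not an inversion of $y_i$, a contradiction.

Let $L$ be the component of $J$ which supports the root of $r$. The function $c$ is negative on this root. So (iii) says that $c\le1$ on $R_L\cap R^+$. The steps with roots in the other components commute with those with roots in $R_L$, and they preserve the functions $\alpha\in R_L$. Deleting them leaves a descending chain $t_\lambda>rt_\lambda>\dots>x'$ in $X_*\rtimes W_L$, for the Bruhat order attached to $R_L$. Moreover $\lambda-\lambda(x')$ is the part of $\lambda-\lambda(x)$ supported in $L$, so $\lambda(x')\preceq\lambda$. This contradicts Lemma \ref{small} for the root system $R_L$.
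\end{proof}

We can also say exactly when the formula takes the form it has in the minuscule case.

\begin{corollary}
We have $\Theta^-_\lambda=\sum_{\lambda(x)=\lambda}\tR_{x,t_\lambda}\T_x$ if and only if $\langle\alpha,\lambda\rangle\le1$ for all $\alpha\in R^+$.
\end{corollary}

\begin{proof}
If $B$ is empty, combine Theorem \ref{C} with Lemma \ref{small}. If $\beta\in B$, then $x=s_{\beta,1}t_\lambda$ lies in the support by Corollary \ref{elements}(a), and $\lambda(x)\ne\lambda$.
\end{proof}

\begin{corollary}\label{GLn}
For ${\rm GL}_n$, formula (\ref{HP}) holds if and only if $(\lambda_1,\dots,\lambda_n)$ can be cut into consecutive blocks such that no entry of a block exceeds an entry of a later block, and each block either is weakly decreasing or has all its entries in a set $\{a,a+1\}$.
\end{corollary}

\begin{proof}
The root $e_i-e_{i+1}$ lies outside $J(\lambda)$ exactly when $\max(\lambda_1,\dots,\lambda_i)\le\min(\lambda_{i+1},\dots,\lambda_n)$. So the components of $J(\lambda)$ correspond to the blocks of size at least two in the finest cutting with the first property. The second property passes to smaller blocks, so the stated condition implies (iii).

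Conversely, take a block of the finest cutting in which $\lambda_i-\lambda_j\le1$ whenever $i<j$. Let $a$ be its least entry. The last occurrence of $a$ must end the block, since otherwise we could cut after it. Hence all the entries of the block lie in $\{a,a+1\}$.
\end{proof}

\end{document}
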